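# The blow-up rate of the mean curvature without the Type I assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and Sesum proved that the mean curvature of a closed Type I mean curvature flow blows up at the rate $(T-t)^{-1/2}$. For hypersurfaces of dimension $n\le 6$, we remove the Type I assumption for all but countably many members of any monotone family of initial data. For generic embedded initial data, we show that $\max|H|$ is comparable to $\max|A|$ along a sequence of times tending to $T$. For generic embedded data with $n\le4$, we prove $\limsup\sqrt{2(T-t)}\max|H|\ge1$, which is the constant of the shrinking cylinder. No restriction is placed on curvature, entropy, index or multiplicity.

## 1. Introduction

Let $M^n$, $n\ge2$, be closed and connected. Let $F:M\times[0,T)\to\mathbb R^{n+1}$ be a maximal solution of $\partial_tF=-H\nu$ by two-sided immersions, and put
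$$a(t)=\max_M|A|(\cdot,t),\qquad h(t)=\max_M|H|(\cdot,t).$$
Huisken [Hu] showed that $\sqrt{2(T-t)}\,a(t)\ge1$. Le and Sesum [LS] proved that if the flow is of Type I, meaning that $(T-t)a(t)^2$ is bounded, then
$$\limsup_{t\to T}\sqrt{T-t}\;h(t)>0. \tag{1}$$
We use the unsigned form of their result, [LS, Theorem 1.3], because the sign of $H$ on a shrinking neck depends on which side of the hypersurface the neck encloses.

### Previous results

- For embedded surfaces in $\mathbb R^3$, Li and Wang [LW1] proved that $h$ is unbounded. The multiplicity one theorems of Li–Wang [LW2] and Bamler–Kleiner [BK] give (1).
- From $n=7$ on there are counterexamples. Stolarski [St] found singularities with bounded $H$, and Liu [Li] found closed examples.
- For embedded flows with $3\le n\le6$, even the unboundedness of $h$ is a conjecture [Ha, Conjecture 1.1]. Han [Ha] proved it for flows with bounded Morse index. Han and Wang [HW] proved that tangent flows are smooth with multiplicity one when $\int|A|^n$ is bounded.
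- Chodosh, Mantoulidis and Schulze [CMS] showed that low-entropy initial data can be perturbed so that all singularities are spherical or cylindrical. They require entropy at most $2$ for $n=3,4$, and at most that of the circle for $n=5$.

For $3\le n\le6$ and unrestricted entropy, I know of no earlier result giving unboundedness of $h$ even for a dense set of initial data.

### New results

A *monotone family* is a smooth family of immersions $F_0^s:M\to\mathbb R^{n+1}$, with $s$ in a compact interval $I$, such that $\langle\partial_sF_0^s,\nu\rangle$ never vanishes. The parallel hypersurfaces $F_0+s\nu$ with $|s|$ small are an example. The family is a *foliation* if $(p,s)\mapsto F_0^s(p)$ is an embedding. We write $F^s$, $M^s_t$, $T(s)$ and $h_s$ for the objects attached to the flow of $F_0^s$.

**Theorem A.** *In any monotone family, the following hold for all but countably many $s$.*

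*(i) If $2\le n\le6$, then*
$$\limsup_{t\to T(s)}\sqrt{T(s)-t}\;h_s(t)\ge\delta,$$
*where $\delta>0$ depends only on $n$ and the supremum of the entropies of the family.*

*(ii) For every $n\ge2$, either $F^s$ satisfies (1), or it has a smooth pointed blow-up limit at time $T(s)$ that is a complete, nonflat, stable minimal hypersurface.*

Let $\mathcal E_n$ be the space of closed connected embedded hypersurfaces of $\mathbb R^{n+1}$ with the $C^\infty$ topology. It is a Baire space.

**Theorem B.** *For all initial data in a residual, hence dense, subset of $\mathcal E_n$:*

*(i) if $2\le n\le6$, then $\displaystyle\limsup_{t\to T}h(t)/a(t)\ge c_n$, where $c_n>0$ depends only on $n$;*

*(ii) if $2\le n\le4$, then $\displaystyle\limsup_{t\to T}\sqrt{2(T-t)}\,h(t)\ge1$.*

Part (i) says that $H$ blows up at the same rate as $A$, whether the singularity is of Type I or Type II. It implies (1) with a dimensional constant. The constant in (ii) is the one in Huisken's bound for $|A|$, and equality holds on the shrinking cylinder $S^1\times\mathbb R^{n-1}$.

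Theorem B rests on the following estimate, which has no exceptional set.

**Theorem C.** *Let $2\le n\le6$, let $\{M_0^s\}_{s\in[\alpha,\beta]}$ be a foliation, and let $\tau<\min_sT(s)$. Let $Q(\tau)$ and $\bar h(\tau)$ be the maxima of $|A|$ and $|H|$ over all $M^s_t$ with $t\le\tau$. Then*
$$Q(\tau)\le C_n\Big(\bar h(\tau)+Q(0)+\operatorname{dist}(M_0^\alpha,M_0^\beta)^{-1}\Big).$$

We do not show that the exceptional set in Theorem A(i) is empty, so the conjecture for *every* embedded initial hypersurface remains open. By [LS], any flow violating (1) is of Type II.

The ideas of flowing a whole foliation, and of comparing blow-ups of different leaves by the Frankel property, come from Chodosh, Choi, Mantoulidis and Schulze [CCMS1, CCMS2]. The main point here is that a bound for $H$ on neighbouring leaves forces small-scale minimal limits to be stable. This replaces their entropy hypothesis.

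## 2. Tools

**(T1) Basic facts.** The flow depends smoothly on the initial data on compact subintervals of $[0,T)$. In particular, $T$ is lower semicontinuous. We have $(a^2)'\le2a^4$. Local curvature bounds give interior bounds on all derivatives of curvature [EH]. Embeddedness is preserved, and the distance between disjoint closed flows is nondecreasing.

**(T2) Area bounds.** By Huisken's monotonicity formula [Hu], the area of $F(\cdot,t)$ in any ball $B_r(x)$ is at most $\lambda r^n$. Here $\lambda$ depends only on $n$ and the initial entropy. It can be chosen uniformly over a monotone family.

**(T3) Bernstein theorem.** For $2\le n\le6$, a complete connected two-sided stable minimal immersion into $\mathbb R^{n+1}$ with Euclidean area growth is a hyperplane. This is due to [SSY] for $n\le5$, to [SS] for embeddings, and to [Be, Theorem 1] in general. In any dimension, a positive solution of $\Delta v+|A|^2v=0$ implies stability [FS].

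**(T4) Shrinkers.** A *shrinker* here is a nonempty properly embedded hypersurface with $H=\frac12\langle x,\nu\rangle$ and Euclidean area growth.

- Any two shrinkers intersect [CCMS1, CM2]. In particular, shrinkers are connected.
- If $H$ does not change sign, the shrinker is $S^k(\sqrt{2k})\times\mathbb R^{n-k}$ for some $0\le k\le n$, and $|H|=\sqrt{k/2}$. The case $k=0$ means a hyperplane [CM1].
- A shrinker in $\mathbb R^3$ other than a plane, cylinder or sphere contains two loops with odd intersection number [Br].

**(T5) Pseudolocality** [CY, Theorem 1.4]. There is $\epsilon_0=\epsilon_0(n)>0$ with the following property. Suppose a smooth flow is properly embedded in $B_r(x)$, passes through $x$ at time $0$, and is then an $\epsilon_0$-Lipschitz graph over its tangent plane at $x$. Then $|A|^2\le t^{-1}+(\epsilon_0r)^{-2}$ in $B_{\epsilon_0r}(x)$ for as long as it exists and $t\le(\epsilon_0r)^2$.

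**Crossing.** A connected properly embedded hypersurface $\Sigma$ separates $\mathbb R^{n+1}$ into two components. Another such hypersurface $\Sigma'$ *crosses* $\Sigma$ if it meets both components.

If embedded hypersurfaces converge smoothly to $\Sigma$ with finite multiplicity, then over compact pieces of $\Sigma$ they are unions of ordered normal graphs, which we call *sheets*. Connected limits of disjoint hypersurfaces do not cross. Indeed, a path in $\Sigma'$ joining the two sides of $\Sigma$ would lift to a path that meets a sheet over $\Sigma$. By (T4) and the strong maximum principle, two shrinkers that do not cross are equal.

## 3. Proof of Theorem A

### 3.1 Pairs of flows

Two flows $F,F'$ form a *pair* on a time interval if there are smooth maps $\pi(p,t)\in M$ and $w(p,t)>0$ such that
$$F(p,t)=F'(\pi(p,t),t)+w(p,t)\,\nu'(\pi(p,t),t) \tag{2}$$
and the scale-invariant quantity
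$$\Phi=w\,(|A|+|A'|)+|\nabla w|$$
is at most $1/4$. Primed quantities are evaluated at $\pi(p,t)$, while $\nabla$ and $\Delta$ refer to $F$.

Locally $w=d\circ F$, where $d$ is the signed normal coordinate of the corresponding piece of $F'$. We have $Dd=\nu'$ and $\partial_td=H'$. The Hessian $D^2d$ annihilates $\nu'$. Its other eigenvalues are $\kappa_i/(1+w\kappa_i)$, where the $\kappa_i$ are the principal curvatures of $F'$. The component of $\nu$ orthogonal to $\nu'$ has length $|\nabla w|$. The chain rule gives
$$\partial_tw=H'-H\langle\nu,\nu'\rangle, \tag{3}$$
$$(\partial_t-\Delta)w=\sum_i\frac{w\kappa_i^2}{1+w\kappa_i}+D^2d(\nu,\nu),\qquad |D^2d(\nu,\nu)|\le2\Phi\frac{|\nabla w|^2}{w}. \tag{4}$$
Since $2\Phi\le\frac12$, it follows that
$$(\partial_t-\Delta)\sqrt w\ge0. \tag{5}$$
In particular, $\min w$ is nondecreasing.

Let $0<\eta<1/4$. A pair on $[-3,0]$ is *$\eta$-critical at $p$* if
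$$\Phi\le\eta,\qquad \Phi(p,0)=w(p,0)=\eta,\qquad F(p,0)=0,\qquad |H|,|H'|\le\frac{\eta^2}{\sqrt{-t}}.$$

**Lemma 1.** *Let $(F_j,F_j')$ be $\eta_j$-critical at $p_j$, with $\eta_j\to0$. Suppose the $F_j$ satisfy (T2) with a common $\lambda$. Then a subsequence of $F_j(\cdot,0)$, pointed at $p_j$, converges smoothly to a complete, nonflat, two-sided stable minimal immersion with Euclidean area growth.*

*Proof.* We often omit the index $j$. Put $v=w/\eta_j$. Then
$$v(|A|+|A'|)+|\nabla v|\le1, \tag{6}$$
with equality and $v=1$ at $(p_j,0)$. By (3), for all $q\in M$ and $t,t'\in[-3,0]$,
$$|v(q,t)-v(q,t')|\le8\eta_j,\qquad |F(q,t)-F(q,t')|\le4\eta_j^2. \tag{7}$$
By (4) and (6),
$$\big|(\partial_t-\Delta)v-|A'|^2v\big|\le4\eta_j/v. \tag{8}$$
Let $U_R$ be the intrinsic ball of radius $R$ about $p_j$ at time $0$.

**Step 1. For each $R$, $\liminf_j\inf_{U_R}v(\cdot,0)>0$.**

The argument is in the spirit of Ilmanen's strong maximum principle [Il]. Suppose the infimum tends to $0$ along a subsequence. Put $z=\sqrt v$ and $B=B_{R+2}(0)$, and write
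$$\iint g=\int_{-2}^{-1}\!\int_Mg\,d\mu_t\,dt.$$
Functions on $\mathbb R^{n+1}$ are composed with $F$. Define measures on $[0,\infty]$ by $m_j(S)=\iint 1_B\,1_{\{z\in S\}}$. Their masses are bounded by (T2), so we may assume that $m_j$ converges weakly to a finite measure $m$.

Fix $b>0$. By (5),
$$(\partial_t-\Delta)e^{-z/b}\le-b^{-2}e^{-z/b}|\nabla z|^2.$$
Multiply by a nonnegative $\phi\in C_c^2(\mathbb R^{n+1})$ and integrate over $M\times[-2,-1]$, where $|H|\le\eta_j^2$. By (7), (T2) and $\partial_td\mu=-H^2d\mu$, the values of $\int e^{-z/b}\phi\,d\mu_t$ at $t=-2$ and $t=-1$ differ by $o(1)$. The terms containing $H$ are also $o(1)$. Hence
$$0\le b^{-2}\iint e^{-z/b}|\nabla z|^2\phi\le\iint e^{-z/b}\Delta\phi+o(1). \tag{9}$$
For fixed $b$, the error is uniform over $\phi$ bounded in $C^2$ and supported in a fixed ball. Taking $b=\sigma$ and a fixed $\phi\ge1_B$ gives
$$\limsup_j\iint1_B\,1_{\{z\le2\sigma\}}|\nabla z|^2\le C\sigma^2, \tag{10}$$
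with $C$ independent of $\sigma$.

Fix $\epsilon\in(0,1)$. Since $U_R$ is connected, for large $j$ there is $q_j\in U_R$ with $z(q_j,0)=\epsilon$. Let $x_j=F(q_j,0)$, so that $|x_j|\le R$. Fix a smooth cutoff $0\le\chi\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\sigma<\epsilon/4$ set
$$f_0=e^{-z/\epsilon}\chi(z/\sigma),\qquad f=e^{-z/\epsilon}-f_0\ge0.$$
By (10) and the Cauchy–Schwarz inequality,
$$\limsup_j\iint1_B|\nabla f_0|\le C\omega(\sigma),\qquad \omega(\sigma):=\sigma/\epsilon+m([\sigma,2\sigma])^{1/2}. \tag{11}$$
Since $m$ is finite, $\omega(\sigma)\to0$ as $\sigma\to0$.

For $\epsilon^2\le r\le1$ put
$$\psi_r=\Big(1-\frac{|x-x_j|^2}{r^2}\Big)_+^3,\qquad \Psi_r=\frac14\Big(1-\frac{|x-x_j|^2}{r^2}\Big)_+^4,\qquad J(r)=r^{-n}\iint f\psi_r.$$
In $B_r(x_j)$ we have $\Delta|x-x_j|^2\ge2n-2r|H|$ and $|\nabla|x-x_j||\le1$. These give
$$\partial_r(r^{-n}\psi_r)\ge\tfrac12r^{1-n}\Delta\Psi_r-r^{-n}|H|\psi_r.$$
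Multiply by $f$ and integrate. Then use (9) with $b=\epsilon$ and $\phi=\Psi_r$. Uniformly in $r$, we obtain
$$J'(r)\ge\tfrac12r^{1-n}\Big(\iint e^{-z/\epsilon}\Delta\Psi_r+\iint\langle\nabla f_0,\nabla\Psi_r\rangle\Big)-o(1)\ge-C_\epsilon\,\omega(\sigma)-o(1), \tag{12}$$
where $C_\epsilon$ is independent of $\sigma$ and $j$.

For $t\in[-2,-1]$, consider the intrinsic ball of radius $\epsilon^2/4$ about $q_j$ at time $t$. By (6) and (7), for large $j$ we have on this ball
$$\epsilon^2/2\le v\le2\epsilon^2,\qquad |A|\le2\epsilon^{-2},\qquad |F-x_j|\le\epsilon^2/2.$$
So its area is at least $c(n)\epsilon^{2n}$, and $f\ge e^{-2}$ on it. Thus $J(\epsilon^2)\ge c$, with $c>0$ depending only on $n$.

On the other hand, $f$ is a continuous function of $z\in[0,\infty]$ that vanishes at both ends. Therefore
$$\limsup_jJ(1)\le\int f\,dm\le\int_{(0,\infty)}e^{-z/\epsilon}\,dm.$$
Integrate (12) from $\epsilon^2$ to $1$, let $j\to\infty$, and then let $\sigma\to0$. This gives
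$$c\le\int_{(0,\infty)}e^{-z/\epsilon}\,dm.$$
The right side tends to $0$ as $\epsilon\to0$, a contradiction.

**Step 2. The limit.**

By Step 1, (6) and (7), for large $j$ we have
$$c(R)\le v\le R+2,\qquad |A|,|A'|\le C(R)\qquad\text{on }U_R\times[-3,0].$$
Since $\partial_tg=-2HA$, the metrics on $U_R$ at different times differ by a factor $1+o(1)$. By interior estimates, a subsequence of the $F_j$ converges on $[-2,0]$, in the pointed smooth sense, to a complete connected flow. By (7) this flow is static. It is therefore a two-sided minimal immersion $\Sigma$, and it has Euclidean area growth by (T2).

By (2) and (6), $F'\circ\pi-F\to0$ in $C^1(U_R)$, uniformly in time. The corresponding pieces of $F'$ are therefore locally graphs over tangent discs of $\Sigma$. They solve the graphical flow equation and converge to $\Sigma$ in $C^1$. Interior estimates make this convergence smooth on $[-1,0]$. Hence $|A'|\to|A_\Sigma|$ locally uniformly there.

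By (8) and interior parabolic $L^p$ estimates, $v$ and $\nabla v$ subconverge locally uniformly on $\Sigma\times[-1,0]$. The limit $v_\infty$ is positive, and it is independent of time by (7). By (8),
$$\Delta v_\infty+|A_\Sigma|^2v_\infty=0.$$
Thus $\Sigma$ is stable.

At the base point, (6) gives $2v_\infty|A_\Sigma|+|\nabla v_\infty|=1$. If $\Sigma$ were a hyperplane, the positive harmonic function $v_\infty$ would be constant, contradicting this equality. ∎

Combining Lemma 1 with (T3) gives the following.

**Corollary 2.** *If $n\le6$, there is $\eta_0=\eta_0(n,\lambda)\in(0,1/4)$ such that no pair with area bound $\lambda$ is $\eta_0$-critical.*

### 3.2 Producing critical pairs

**Lemma 3.** *In a monotone family, let $s_i\to s$ with $s_i\ne s$ and $T(s_i)\ge T:=T(s)$. Suppose that for some $\eta\in(0,1/4)$ and $K<\infty$,*
$$h_s(t),\ h_{s_i}(t)\le\frac{\eta^2}{2\sqrt{T-t}}+K\qquad(0\le t<T). \tag{13}$$
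*Then there are $p_i\in M$, $t_i\to T$ and $r_i\to0$ such that, for large $i$, the parabolic rescaling of $(F^s,F^{s_i})$ by $r_i^{-1}$ about $(F^s(p_i,t_i),t_i)$ is $\eta$-critical at $p_i$.*

*Proof.* Take $F=F^s$ and $F'=F^{s_i}$, and fix $t'<T$. By smooth dependence and the implicit function theorem, for large $i$ equation (2) has a solution on $[0,t']$ with $(\pi,w)\to(\mathrm{id},0)$ smoothly. At $t=0$,
$$w=(s-s_i)\langle\partial_sF_0^s,\nu\rangle+o(|s-s_i|).$$
So we may choose the sign of $\nu'$ to make $w>0$ initially. Positivity persists by (5).

The map $(q,y,t)\mapsto(F'(q,t)+y\nu'(q,t),t)$ is a local diffeomorphism where $|y||A'|<1$, and $(\pi,w,t)$ is a lift of $(F,t)$ through it. While $\Phi\le\eta$ and $t$ stays away from $T$, the lift remains in a compact subset of that region, by (3). So the pair can be continued until $\max\Phi$ reaches $\eta$.

This must happen before time $T$. Otherwise $|A|\le\eta/\min w(\cdot,0)$ on $[0,T)$, contradicting the maximality of $T$. Let $t_i$ be the first such time, and choose $p_i$ with $\Phi(p_i,t_i)=\eta$. Since $t'$ was arbitrary, $t_i\to T$.

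Put $r_i=w(p_i,t_i)/\eta$. By (3) and (13), for every $t'<T$,
$$\limsup_i\,\eta r_i\le2\eta^2\sqrt{T-t'}+2K(T-t').$$
Hence $r_i\to0$. For large $i$, the rescaled flows are defined on $[-3,0]$, and their mean curvatures are bounded there by
$$\frac{\eta^2}{2\sqrt{-t}}+Kr_i\le\frac{\eta^2}{\sqrt{-t}}.\qquad∎$$

### 3.3 Conclusion of the proof

Define
$$E(\eta,K)=\Big\{s\in I:\ h_s(t)\le\frac{\eta^2}{2\sqrt{T(s)-t}}+K\ \text{ for all }t<T(s)\Big\}.$$
Let $Z(\eta,K)$ be the set of strict local maxima of the restriction of $T$ to $E(\eta,K)$, including isolated points. This set is countable, because each of its points is the unique maximizer within some interval with rational endpoints.

If $s\in E(\eta,K)\setminus Z(\eta,K)$, there are $s_i\to s$ in $E(\eta,K)\setminus\{s\}$ with $T(s_i)\ge T(s)$. Then (13) holds, and Lemma 3 applies.

For (i), Corollary 2 gives $E(\eta_0,K)=Z(\eta_0,K)$. Every $s$ with $\limsup\sqrt{T(s)-t}\,h_s(t)<\delta:=\eta_0^2/2$ lies in $\bigcup_{K\in\mathbb N}E(\eta_0,K)$, which is therefore countable.

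For (ii), discard the sets $Z(1/j,K)$ for all integers $j\ge5$ and $K\ge1$. If a remaining $s$ violates (1), then for each $j$ it lies in some $E(1/j,K)$. By Lemma 3, $F^s$ has a rescaling that belongs to a $(1/j)$-critical pair, with scale less than $1/j$ and base time within $1/j$ of $T(s)$. Lemma 1 gives the required limit. ∎

## 4. Proofs of Theorem C and Theorem B(i)

*Proof of Theorem C.* The function $u=\langle\partial_sF^s,\nu\rangle$ solves $\partial_tu=\Delta u+|A|^2u$, so it never vanishes. By (T1), the leaves therefore form a smooth foliation at each time $t\le\tau$. Its unit normal field satisfies $\operatorname{div}\nu=H$.

Suppose the estimate fails. After rescaling and translating, we obtain a sequence of foliations with
$$Q(\tau_j)=1,\qquad \bar h(\tau_j)\to0,\qquad Q(0)\to0,\qquad d_j:=\operatorname{dist}(M_0^\alpha,M_0^\beta)\to\infty,$$
and with $|A|=1$ at $0\in M^{s_j}_{t_j}$. The inequality $(a^2)'\le2a^4$ forces $t_j\to\infty$. So all derivatives of curvature are uniformly bounded at time $t_j$. From now on we work at that time.

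One end leaf, say $M^\beta$, is at distance at least $d_j/2$ from the origin. Let $s\in[s_j,\beta)$, and let $B_r(x)\subset B_{d_j/2}(0)$. As in [W2], apply the divergence theorem to $\nu$ on the part of $B_r(x)$ between $M^s$ and $M^\beta$. This gives
$$|M^s\cap B_r(x)|\le|\partial B_r|+\bar h(\tau_j)\,|B_r|.$$
Thus any sequence of such leaves that meets a fixed ball subconverges, smoothly and with finite multiplicity, to a properly embedded minimal hypersurface. The limit has $|A|\le1$ and area ratios bounded in terms of $n$.

Let $\Sigma$ be the component through $0$ of the limit of $M^{s_j}$. Then $|A_\Sigma|(0)=1$.

For $k\in\mathbb N$, continuity in $s$ provides leaves between $M^{s_j}$ and $M^\beta$ at distance exactly $1/k$ from $0$. Let $\Sigma_k$ be a component of their limit at distance $1/k$ from $0$. It differs from $\Sigma$ and does not cross it. By the strong maximum principle it is disjoint from $\Sigma$.

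A subsequence of the $\Sigma_k$ lies on one side of $\Sigma$ and converges to a minimal hypersurface through $0$. By the maximum principle again, this limit contains $\Sigma$. Hence, over any bounded connected domain of $\Sigma$ containing $0$, a sheet of $\Sigma_k$ is the graph of a nowhere vanishing function $w_k\to0$. By the Harnack inequality and Schauder estimates, $w_k/w_k(0)$ subconverges to a positive solution of $\Delta v+|A|^2v=0$ on that domain.

So $\Sigma$ is stable. By (T3) it is flat, a contradiction. ∎

*Proof of Theorem B(i).* Let $c_n=1/(2C_n)$. Let $\mathcal F_K\subset\mathcal E_n$ consist of the initial data for which $h(t)\le c_na(t)+K$ for all $t<T$. This set is closed by (T1).

If $\mathcal F_K$ had an interior point, it would contain a foliation by parallel hypersurfaces. For all $\tau<\min_sT(s)$, Theorem C would give $Q(\tau)\le\frac12Q(\tau)+C$, with $C$ independent of $\tau$. But the minimum of $T$ is attained, by lower semicontinuity, so $Q(\tau)$ is unbounded.

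Hence $\bigcup_{K\in\mathbb N}\mathcal F_K$ is meagre. It contains all initial data with $\limsup h/a<c_n$. ∎

## 5. Proof of Theorem B(ii)

Let $n\le4$, $0<\Lambda<1/\sqrt2$ and $K<\infty$. By (T1), the initial data satisfying
$$h(t)\le\frac{\Lambda}{\sqrt{T-t}}+K\qquad\text{for all }t<T \tag{14}$$
form a closed set. Countably many such sets cover all data for which the conclusion fails. It therefore suffices to show that (14) cannot hold for every leaf of a foliation $\{M_0^s\}_{s\in I}$. Suppose that it does.

**Step 1. The function $T$ is continuous on $I$.**

Otherwise there are $s_i\to s$ with $\liminf T(s_i)>T(s)$. By (14), the functions $h_{s_i}$ are uniformly bounded on $[0,T(s))$ for large $i$. Their pointwise limit $h_s$ has the same bound. Lemma 3 with $\eta=\eta_0$ now contradicts Corollary 2.

**Step 2. Reduction to a measure estimate.**

For $[\alpha,\beta]\subset I$, let
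$$R=\{s\in[\alpha,\beta):\ T(s')\ge T(s)\text{ for all }s'\in[s,\beta]\}.$$
We will prove that
$$R\text{ and }T(R)\text{ have Lebesgue measure zero.} \tag{15}$$

This gives a contradiction as follows. If $T(\alpha)<y<T(\beta)$, then the last $s\in[\alpha,\beta]$ with $T(s)=y$ lies in $R$. So (15) forces $T(\alpha)\ge T(\beta)$. Reversing the parameter gives the opposite inequality. Hence $T$ is constant on $I$. But then $R=[\alpha,\beta)$, contrary to (15).

It suffices to prove (15) for $R'=R\cap[\alpha,\beta']$, where $\beta'<\beta$. For $s\in R'$, apply Theorem C to the interval $[s,\beta]$. For all $s'\in[s,\beta]$ and $t<T(s)$, we get
$$|H|\le\frac{\Lambda}{\sqrt{T(s)-t}}+K,\qquad |A|\le\frac{C}{\sqrt{T(s)-t}}\qquad\text{on }M^{s'}_t, \tag{16}$$
with $C$ independent of $s$, $s'$ and $t$.

**Step 3. Blow-ups.**

For each $s\in R'$, choose a point $x(s)\in\mathbb R^{n+1}$ near which the curvature of $M_t^s$ is unbounded as $t\to T(s)$. Put
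$$\Theta_s(r)=\int_{M^s_{T(s)-r^2}}(4\pi r^2)^{-n/2}e^{-|x-x(s)|^2/4r^2},\qquad W_s(r)=\Theta_s(r)-\Theta_s(0+).$$
The function $W_s$ is nondecreasing and tends to $0$ as $r\to0$. Call a sequence $(s_j,r_j)$ with $s_j\in R'$ *admissible* if $r_j\to0$ and $W_{s_j}(Lr_j)\to0$ for every $L$.

For an admissible sequence, consider
$$N_t^j=r_j^{-1}\big(M^{s_j}_{T(s_j)+r_j^2t}-x(s_j)\big).$$
By (16), points move a distance at most $2\Lambda\sqrt{-t}+Kr_j|t|$ during $[t,0)$. The same quantity bounds $\operatorname{dist}(0,N^j_t)$.

By (16), (T2) and the monotonicity formula, a subsequence converges smoothly for $t<0$, with finite multiplicity, to $\sqrt{-t}\,\Sigma$. Here $\Sigma$ is a shrinker with bounded curvature and $|H|\le\Lambda$. It is embedded because limiting sheets that touch coincide, by the strong maximum principle.

The shrinker $\Sigma$ is not flat. Otherwise, for any large $L$ and all large $j$, $N^j_{-1}\cap B_L$ would consist of finitely many almost flat graphs. Points move less than $2$ during $[-1,0)$. So each graph would evolve as a properly embedded flow in $B_{L-2}$, and these flows together would make up $N^j_t\cap B_{L-2}$. Applying (T5) to each of them would bound the curvature near $x(s_j)$ up to time $T(s_j)$, contrary to the choice of $x(s_j)$.

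Since $\Lambda<1/\sqrt2$, (T4) now shows that
$$H\text{ changes sign on }\Sigma. \tag{17}$$

Let $V=\{y:\langle y,\nu\rangle\equiv0\text{ on }\Sigma\}$. This is the linear space of directions in which $\Sigma$ is translation invariant. We claim that
$$\text{if }\langle y,\nu\rangle\text{ does not change sign, then }y\in V. \tag{18}$$
Indeed, $f=\langle y,\nu\rangle$ solves $\Delta f-\frac12\langle x,\nabla f\rangle+|A|^2f=0$. Integration gives $\int_\Sigma|A|^2f\,e^{-|x|^2/4}=0$. As $\Sigma$ is not flat, $f$ vanishes somewhere. The strong maximum principle then gives $f\equiv0$.

**Step 4. We have $\dim V\le1$.**

We use a linking argument, in the spirit of White [W1]. Suppose $\dim V\ge2$. Since $n\le4$, we can write $\Sigma=\Sigma_0\times\mathbb R^{n-2}$ with $\Sigma_0\subset\mathbb R^3$. By (17) and (T4), $\Sigma_0$ contains loops $\gamma_1,\gamma_2$ with odd intersection number. Let $\gamma_i^+$ denote small push-offs to the same side of $\Sigma_0$. For either choice of side, the standard identity for linking numbers gives
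$$\operatorname{lk}(\gamma_1^+,\gamma_2)+\operatorname{lk}(\gamma_2^+,\gamma_1)\equiv\gamma_1\cdot\gamma_2\equiv1\pmod2. \tag{19}$$

Apply the rescaling that defines $N^j$ to all leaves with parameter in $[s_j,\beta]$. At time $-1$, the leaf $s_j$ is within distance $2$ of the origin, while the distance of the leaf $\beta$ tends to infinity. So an intermediate rescaled leaf $\tilde N^j$ has $\operatorname{dist}(0,\tilde N^j_{-1})=3$. It is disjoint from $N^j$, and by (16),
$$\tilde N^j_t\cap B_1=\emptyset\qquad(-1\le t<0). \tag{20}$$

The Gaussian ratios $\tilde\Theta_j(L)$ of $\tilde N^j$ about the space-time origin are nondecreasing in $L$ and uniformly bounded. Pass to a subsequence along which they converge pointwise. We can then choose $L_j\to\infty$ so slowly that:

- $r_jL_j^2\to0$ and $\tilde\Theta_j(L_j^2)-\tilde\Theta_j(L_j^{1/2})\to0$;
- $N^j_t/\sqrt{-t}\to\Sigma$ locally smoothly, uniformly for $-L_j^2\le t\le-L_j^{-2}$.

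Put $t_j=-L_j^2$. By the first property and (16), $L_j^{-1}\tilde N^j_{t_j}$ subconverges to a shrinker, as in Step 3. This shrinker does not cross $\Sigma$, so it equals $\Sigma$.

Choose $\rho$ with $\gamma_1,\gamma_2\subset B_{\rho-1}$. Over a sufficiently large connected compact piece of $\Sigma$, choose a sheet of $N^j_t/\sqrt{-t}$ depending continuously on $t\in[t_j,-L_j^{-2}]$. Also choose a sheet of $L_j^{-1}\tilde N^j_{t_j}$. Orient $\Sigma$ so that at time $t_j$ the first sheet lies above the second.

Let $c_t\subset N_t^j$ be the lift of $\sqrt{-t}\,(\gamma_1\times\{0\})$ to the first sheet. Lift $L_j(\gamma_2\times \overline B^{\,n-2}_{\rho+3})$ to the second sheet, and let $Y_t\subset\tilde N^j_t$ be the image of this lift under the flow.

The loop $c_t$ lies in $B_{\rho\sqrt{-t}}$ and never meets $Y_t$. Points of $Y_t$ move less than $2L_j$, so $\partial Y_t$ stays outside $B_{\rho L_j}$. The mod $2$ intersection number of $Y_t$ with the cone over $c_t$ is therefore independent of $t$.

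At $t=t_j$ this number is $\operatorname{lk}(\gamma_1^+,\gamma_2)$. At $t=-L_j^{-2}$ it is zero, by (20). Exchanging the two loops, and using the same sheets, gives $\operatorname{lk}(\gamma_2^+,\gamma_1)\equiv0$ as well. This contradicts (19).

**Step 5. Nearby singular points lie along $V$.**

Give $R'$ the separable metric
$$D(s,s')=|x(s)-x(s')|+|T(s)-T(s')|^{1/2}+|s-s'|^{1/2}.$$
Let $(s_j,r_j)$ and $(s_j',r_j)$ be admissible, with $D(s_j,s_j')\le r_j$. Along a subsequence they have limit shrinkers $\Sigma$ and $\Sigma'$, and
$$\frac{x(s_j')-x(s_j)}{r_j}\to y,\qquad \frac{T(s_j')-T(s_j)}{r_j^2}\to\tau,\qquad \frac{|s_j'-s_j|}{r_j^2}\to\sigma.$$
We claim that $y\in V$ and $\tau=\sigma=0$. We may assume $s_j\ne s_j'$.

The initial leaves $M_0^s$ and $M_0^{s'}$ are at distance at least a fixed multiple of $|s-s'|$, and all speeds are uniformly bounded for a short time. By avoidance there is $c>0$ such that
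$$M^s_t\cap M^{s'}_{t'}=\emptyset\qquad\text{whenever }s\ne s'\text{ and }|t-t'|\le c|s-s'|.$$
Let $\theta$ be either $\tau$ or $\tau+c\sigma$. Passing to the limit, $y+\sqrt{\theta-t}\,\Sigma'$ does not cross $\sqrt{-t}\,\Sigma$ for $t<\min(0,\theta)$. Setting $t=-\epsilon^{-2}$, we find that
$$\epsilon y+\sqrt{1+\theta\epsilon^2}\;\Sigma'\quad\text{does not cross }\Sigma$$
for all small $\epsilon>0$.

Letting $\epsilon\to0$ shows that $\Sigma'$ does not cross $\Sigma$, so $\Sigma'=\Sigma$. The first-order normal displacement $\langle y,\nu\rangle$ then cannot change sign. By (18), $y\in V$.

The translation by $\epsilon y$ can now be dropped. The second-order displacement $\frac12\theta\langle x,\nu\rangle=\theta H$ cannot change sign either, so $\theta=0$ by (17). This holds for both choices of $\theta$, which proves the claim.

**Step 6. Covering.**

There is a small $\epsilon>0$ with the following property, where diameters are taken with respect to $D$.

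> If $P\subset R'$ satisfies $\operatorname{diam}P\le r\le\epsilon^2$ and $W_s(r/\epsilon)\le\epsilon$ for all $s\in P$, then $P$ is a union of at most $40$ sets of diameter at most $r/10$.

Otherwise take counterexamples $(P_j,r_j)$ with $\epsilon_j\to0$. Every choice of $s_j\in P_j$ gives an admissible sequence. Fix one such choice and pass to a limit shrinker $\Sigma$. By Step 5, the points
$$\Big(\frac{x(s)-x(s_j)}{r_j},\ \frac{T(s)-T(s_j)}{r_j^2},\ \frac{s-s_j}{r_j^2}\Big),\qquad s\in P_j,$$
lie within $o(1)$ of $(V\cap\overline B_1)\times\{0\}\times\{0\}$. By Step 4, this set is a point or a segment of length $2$. Cutting it into $40$ pieces of length at most $1/20$ gives the required decomposition for large $j$, a contradiction.

Since $W_s(r)\to0$ for each $s$ and $D$ is separable, $R'$ is a countable union of sets $P$ that satisfy the hypothesis for some $r$. By monotonicity of $W_s$, the pieces of such a set satisfy the hypothesis with $r/10$ in place of $r$. Iterating, $P$ is covered by $40^k$ sets of diameter at most $10^{-k}r$.

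Both $|s-s'|$ and $|T(s)-T(s')|$ are at most $D(s,s')^2$. Hence $P$ and $T(P)$ each have outer Lebesgue measure at most $(40/100)^kr^2$, for every $k$. This proves (15) and completes the proof of Theorem B(ii). ∎
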